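\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Hlie}{\mathfrak{h}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Drinfeld coproduct, B\'ezout's identity and the quantum fusion tensor category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hernandez obtained a tensor category of representations of an arbitrary quantum affinization by deforming the Drinfeld coproduct and summing the resulting series. We give a short proof of his theorem in which the product is defined by a finite formula: when two modules have disjoint spectra, B\'ezout's identity replaces the Cartan currents in the coproduct by polynomials. Rationality then holds by construction, and associativity is formal. The proof covers every symmetrizable Cartan matrix, Serre relations included. One condition in the original definition of the category has to be corrected, and we show that our correction is optimal. As an application, the product preserves cyclicity and simplicity, and therefore finite length, with no restriction on the Cartan matrix.
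\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We fix a nonzero complex number $q$ of infinite multiplicative order.

Drinfeld's presentation of quantum affine algebras by currents \cite{Dr} makes sense for any symmetrizable Cartan matrix \cite{Ji, Na, H1}. The resulting algebras, the quantum affinizations, include the quantum toroidal algebras. They carry the Drinfeld coproduct, whose formulas contain infinite sums and therefore do not define an action on a tensor product of integrable modules.

Hernandez inserted a parameter $u$ in this coproduct \cite{H1}. The main theorem of \cite{H2} (Theorem 3.12 there) states that the deformed coproduct makes a certain category $\Mod$ of modules over $\CC(u)$ into a tensor category. His proof starts from the fact that the deformed coproduct is a morphism into a completed tensor square \cite{H1}, and from its compatibility with the Serre relations when $C_{i,j}C_{j,i}\leq 3$ \cite{DI, En, Gr}. In the other cases the Serre relations are dropped. He then expands the modes as exponential polynomials, sums the series to obtain rationality, and establishes a twisted coassociativity identity in a completed triple tensor product.

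Since then, Damiani has proved the compatibility with the Serre relations in general \cite{Da}. Gautam and Toledano Laredo have given a second proof of rationality \cite[Section 4]{GT2}, and theirs is the work closest to this paper. They view the currents on complex modules as rational functions, and write the coproduct as an integral over a contour separating the poles of the two factors. Their results on the Drinfeld coproduct hold for all symmetrizable Cartan matrices; see also \cite[Section 2]{ALPV}.

We keep their idea of separating the poles, but we need neither a completion nor an integral. The troublesome term of the coproduct is $\phi(z)\otimes x^+(z)$. On a pair of weight spaces, $\phi(z)$ is a rational function $N(z)/P(z)$, and $x^+(z)$ is killed by a polynomial $Q(z)$. If $P$ and $Q$ are coprime, we choose polynomials with $AP+A'Q=1$ and set
$$\phi(z)\otimes x^+(z)=A(z)N(z)\otimes x^+(z).$$
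Each coefficient is now a finite sum, defined over the ground field. The defining relations are checked by clearing denominators. Associativity holds because products of rational functions are associative. The only role of $u$ is to make the two polynomials coprime. Over $\CC$, this formula computes the integrals of \cite{GT2}. The Serre relations hold automatically on integrable modules, by a known argument which we reproduce. The only outside input to the proof is the finite dimensional representation theory of $\U_q(sl_2)$.

The statement in \cite{H2} needs one correction. There, $\Mod$ has a summand $\Mod^r$ for each $r\geq 0$, and those with $r\geq 1$ are copies of a single category. That category is not stable under the product, and no other single category containing the constant modules is. We let the spectral parameters in $\Mod^r$ have $u$-degree between $0$ and $r-1$. This enlarges the printed category, leaves the product unchanged, and is the largest range for which the product is defined (Proposition \ref{optimal}).

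B\'ezout's identity also separates the two terms of the coproduct. This gives a short proof of the cyclicity theorem \cite[Theorem 6.2]{H2}. It also shows that lengths are multiplicative, so that the finite length theorem \cite[Theorem 5.27]{H2} holds without its hypothesis on the Cartan matrix and without $q$-characters. We do not treat the specialization at $u=1$ or the $T$-systems of \cite{H2}.

Section \ref{back} fixes notation and disposes of the Serre relations. Section \ref{constr} contains the statement and proof of the main result (Theorem \ref{main}). Section \ref{appl} gives the applications (Corollary \ref{length}), and Section \ref{compl} compares our category with the printed one. Numbering and wording from \cite{H2} refer to its arXiv version.

\section{Background}\label{back}

\subsection{Cartan matrix}
Let $C=(C_{i,j})_{i,j\in I}$ be a generalized Cartan matrix, and let $r_i$ be positive integers such that $B_{i,j}=r_iC_{i,j}$ is symmetric. Let $\Hlie$ be a realization of $C$ over $\QQ$, with simple roots $\alpha_i$ and simple coroots $\alpha_i^\vee$. We fix a logarithm of $q$, and write $q_i=q^{r_i}$ and $[m]_q=(q^m-q^{-m})/(q-q^{-1})$. The ground field is $K=\CC(u)$.

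\subsection{Quantum affinizations}
The quantum affinization $\U$ is the $K$-algebra with generators $k_h$, $h_{i,m}$, $x^\pm_{i,n}$ ($h\in\Hlie$, $i\in I$, $m,n\in\ZZ$, $m\neq 0$) and the relations below. Put $k_i=k_{r_i\alpha_i^\vee}$, $\delta(z)=\sum_{n\in\ZZ}z^n$ and
$$x_i^\pm(z)=\sum_{n\in\ZZ}x^\pm_{i,n}z^n,\qquad
\phi_i^\pm(z)=\sum_{m\geq 0}\phi^\pm_{i,\pm m}z^{\pm m}
=k_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{m\geq 1}h_{i,\pm m}z^{\pm m}\Big).$$
The $k_h$ and $h_{i,m}$ commute with one another, and for $\epsilon=\pm$,
\begin{gather}
k_0=1,\qquad k_hk_{h'}=k_{h+h'},\qquad k_hx_j^\pm(z)k_{-h}=q^{\pm\alpha_j(h)}x_j^\pm(z),\label{R1}\\
(w-q^{\pm B_{i,j}}z)\,\phi_i^\epsilon(z)x_j^\pm(w)=(q^{\pm B_{i,j}}w-z)\,x_j^\pm(w)\phi_i^\epsilon(z),\label{R2}\\
(w-q^{\pm B_{i,j}}z)\,x_i^\pm(z)x_j^\pm(w)=(q^{\pm B_{i,j}}w-z)\,x_j^\pm(w)x_i^\pm(z),\label{R3}\\
[x_i^+(z),x_j^-(w)]=\frac{\delta_{i,j}}{q_i-q_i^{-1}}\,\delta(z/w)\big(\phi_i^+(z)-\phi_i^-(z)\big).\label{R4}
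\end{gather}
For $i\neq j$ and $s=1-C_{i,j}$ one also imposes the Serre relations
\begin{equation}\label{R5}
\sum_{\pi\in\Sigma_s}\sum_{a=0}^s(-1)^a\begin{bmatrix}s\\a\end{bmatrix}_{q_i}
x_i^\pm(w_{\pi(1)})\cdots x_i^\pm(w_{\pi(a)})\,x_j^\pm(z)\,x_i^\pm(w_{\pi(a+1)})\cdots x_i^\pm(w_{\pi(s)})=0.
\end{equation}
Taking logarithms turns \eqref{R2} into
\begin{equation}\label{shift}
[h_{i,m},x_j^\pm(w)]=\pm\frac{[mB_{i,j}]_q}{m}\,w^{-m}x_j^\pm(w).
\end{equation}

\subsection{Integrable modules}\label{integ}
The weight space $V_\omega$ of a module $V$ consists of the vectors on which every $k_h$ acts by $q^{\omega(h)}$. We denote by $\Oc$ the category of $\U$-modules $V=\bigoplus_{\omega\in\Hlie^*}V_\omega$ such that
\begin{itemize}
\item the weights of $V$ lie in finitely many sets $\lambda-\sum_i\NN\alpha_i$,
\item every $\alpha_i$-string $\bigoplus_{n\in\ZZ}V_{\omega+n\alpha_i}$ is finite dimensional.
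\end{itemize}
These conditions pass to tensor products of graded spaces. Indeed, if the sum of two weights runs over an $\alpha_i$-string, the first condition confines each of them to finitely many $\alpha_i$-strings.

By \eqref{shift}, a linear relation among the $x^+_{i,n}$, $n\in\ZZ$, which holds on a weight space remains true there after any shift of the index $n$. The same goes for the $x^-_{i,n}$.

For $t\in K^*$, the twist $V^t$ is the space $V$ on which all the currents act with $z$ replaced by $tz$. The trivial module is denoted by $\one$. A module in $\Oc$ is \emph{constant} if it comes by extension of scalars from a module over the complex form of $\U$.

\subsection{Serre relations}\label{serresec}
In this subsection $V$ satisfies all the requirements for an object of $\Oc$, except possibly \eqref{R5}. Fix $i$ and write $e=x_{i,0}^+$, $f=x_{i,0}^-$. Under $e,f,k_i$, each $\alpha_i$-string is a direct sum of simple finite dimensional $\U_{q_i}(sl_2)$-modules \cite[Chapter 2]{Ja}.

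\begin{lem}\label{sl2}
Let $\theta$ be an operator on a sum of $\alpha_i$-strings, with $k_i\theta k_i^{-1}=q_i^{\pm d}\theta$ for an integer $d>0$. If $\theta$ commutes with $x^\mp_{i,0}$, then $\theta=0$.
\end{lem}

\begin{proof}
By symmetry we take the upper signs. Let $v$ be a highest weight vector for $\U_{q_i}(sl_2)$, of weight $m$. Then $f^{m+1}\theta v=\theta f^{m+1}v=0$. Since $f^{m+1}$ is injective in weight $m+d$, we get $\theta v=0$. So $\theta$ kills all the vectors $f^av$, and these span.
\end{proof}

The next lemma is not new. Its first step is the argument for quantum Kac-Moody algebras in \cite[Appendix B]{KMPY}, and its second is Levendorskii's reduction \cite{Le}, \cite[Section 2]{GT1}.

\begin{lem}\label{serre}
The relations \eqref{R5} hold on $V$.
\end{lem}

\begin{proof}
We treat the sign $+$, the other being symmetric. Let $\Theta$ be the left side of \eqref{R5}. For a symmetric Laurent polynomial $g(w_1,\dots,w_s)$, let $\Theta_g(z)$ be the constant term of $g\Theta$ in the variables $w_a$.

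Put $d_a=C_{i,j}+2a$, $y_0=x^+_{j,n}$ and $y_{a+1}=ey_a-q_i^{d_a}y_ae$. As $[y_0,f]=0$, induction gives
$$[y_a,f]=\big([d_0]_{q_i}+\dots+[d_{a-1}]_{q_i}\big)\,y_{a-1}k_i^{-1}.$$
For $a=s$ the sum vanishes, because $d_0,\dots,d_{s-1}$ are symmetric about $0$. Since $d_s>0$, Lemma \ref{sl2} gives $y_s=0$. By the $q$-binomial theorem this says that $\Theta_1=0$.

Put $p_m=\sum_aw_a^m$. By \eqref{shift},
$$m\,[h_{i,m},\Theta_g]=[2mr_i]_q\,\Theta_{gp_{-m}}+[mB_{i,j}]_q\,z^{-m}\Theta_g .$$
So $\Theta_g=0$ implies $\Theta_{gp_m}=0$ for all $m\neq0$. The $p_m$ generate the algebra of symmetric Laurent polynomials, and $\Theta$ is symmetric. Hence $\Theta=0$.
\end{proof}

In particular, keeping or dropping the Serre relations, as in \cite[Remark 3.3]{H2}, has no effect on the categories below.

\section{Construction of the tensor category}\label{constr}

\subsection{Spectrum}
Let $\Gamma\subset K^*$. A \emph{$\Gamma$-polynomial} is a finite product of factors $1-az$ with $a\in\Gamma$. A series $F(z)=\sum_{n\in\ZZ}F_nz^n$ with coefficients in a $K$-vector space has \emph{spectrum in $\Gamma$} if some $\Gamma$-polynomial kills it. Equivalently, $F_n$ is a finite sum of terms $a^nn^bE$, with $a\in\Gamma$, $b\in\NN$ and $E$ independent of $n$.

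A module $V\in\Oc$ has \emph{spectrum in $\Gamma$} if the restriction of each $x_i^\pm(z)$ to each weight space does. Then $V^t$ has spectrum in $t\Gamma$.

\begin{lem}\label{bezout}
If $\Gamma\cap\Gamma'=\emptyset$, multiplication by a $\Gamma$-polynomial $P$ is bijective on the series with spectrum in $\Gamma'$.
\end{lem}

\begin{proof}
Let $Q$ be a $\Gamma'$-polynomial, and write $AP+A'Q=1$ in $K[z]$. Then $A$ is an inverse of $P$ on the series killed by $Q$.
\end{proof}

The rationality of the Cartan currents is classical \cite{BK, H1, GT1}. We need it in the following form.

\begin{lem}\label{rat}
Let $V$ have spectrum in $\Gamma$. On each weight space, $\phi_i^+(z)$ and $\phi_i^-(z)$ are expansions of one rational function $\phi_i(z)=N(z)/P(z)$, where $P$ is a $\Gamma$-polynomial.
\end{lem}

\begin{proof}
By \eqref{R4}, $\phi_i^+(z)-\phi_i^-(z)=(q_i-q_i^{-1})[x_i^+(z),x_{i,0}^-]$, so a $\Gamma$-polynomial $P$ kills it. The series $N=P\phi_i^+=P\phi_i^-$ has no negative powers of $z$ and finitely many positive ones.
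\end{proof}

\subsection{Statement of the main result}
For $r\geq 0$ put
$$\Gamma_r=\{cu^k\mid c\in\CC^*,\ 0\leq k<r\}.$$

\begin{defi}\label{defmod}
For $r\geq1$, $\Mod^r$ is the full subcategory of modules $V\in\Oc$ such that

(a) $V=W\otimes_\CC K$ for a weight-graded complex subspace $W$ such that the $\phi^\pm_{i,\pm m}$ preserve $W\otimes_\CC\CC[u^{\pm1}]$,

(b) $V$ has spectrum in $\Gamma_r$,

(c) on each weight space the $\phi^\pm_{i,\pm m}$ are simultaneously triangularizable, with eigenvalues in $\CC[u^{\pm1}]$.

\noindent The category $\Mod^0$ consists of the finite direct sums of copies of $\one$, and $\Mod=\bigoplus_{r\geq0}\Mod^r$.
\end{defi}

Conditions (a) and (c) are conditions i)--iii) and v) of \cite[Definition 3.6]{H2}, and (b) is the corrected condition iv). Objects of $\Mod^0$ satisfy all three with $\Gamma_0=\emptyset$.

Constant modules belong to $\Mod^1$. For them (a) and (c) are clear. For (b), the restrictions of the $x^\pm_{i,n}$ to a weight space are linearly dependent over $\CC$, and such a relation can be shifted (Section \ref{integ}).

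The deformed Drinfeld coproduct of \cite{H1, H2} is given by $\Delta_t(k_h)=k_h\otimes k_h$ and
\begin{equation}\label{delta}
\begin{aligned}
\Delta_t\phi_i^\pm(z)&=\phi_i^\pm(z)\otimes\phi_i^\pm(tz),\\
\Delta_t x_i^+(z)&=x_i^+(z)\otimes1+\phi_i^-(z)\otimes x_i^+(tz),\\
\Delta_t x_i^-(z)&=x_i^-(z)\otimes\phi_i^+(tz)+1\otimes x_i^-(tz).
\end{aligned}
\end{equation}
The coefficients in the last two lines are infinite sums.

\begin{thm}\label{main}
Let $V\in\Mod^r$, $V'\in\Mod^{r'}$ and $t=u^r$. On each weight space of $V\otimes_KV'$ the sums in \eqref{delta} converge $u$-adically, and their limits are defined over $\CC(u)$. They make $V\otimes_KV'$ an object $V\otimes_fV'$ of $\Mod^{r+r'}$.

The bifunctor $\otimes_f$, with unit $\one\in\Mod^0$ and the associativity and unit constraints of vector spaces, makes $\Mod$ a tensor category.
\end{thm}

As in \cite{H2}, a tensor category means a monoidal category. We first construct a product which involves no parameter, and then deduce the theorem from it.

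\subsection{Modules with disjoint spectra}\label{disj}
Let $\Gamma,\Gamma'\subset K^*$ be disjoint and stable under multiplication by $q^{\pm1}$. Let $V,V'\in\Oc$ have spectra in $\Gamma,\Gamma'$ respectively. On $V\otimes V'$ put
\begin{align*}
S_i^+(z)&=x_i^+(z)\otimes 1, & T_i^+(z)&=\phi_i(z)\otimes x_i^+(z),\\
S_i^-(z)&=x_i^-(z)\otimes\phi_i(z), & T_i^-(z)&=1\otimes x_i^-(z).
\end{align*}
Here $\phi_i$ is the rational function of Lemma \ref{rat}, and its denominator is inverted by Lemma \ref{bezout}. Thus, if $\phi_i=N/P$ on $V_\mu$, the restriction of $T_i^+$ to $V_\mu\otimes V'_{\mu'}$ is the unique series with spectrum in $\Gamma'$ such that $PT_i^+=N\otimes x_i^+$. It does not depend on the choice of $P$. The series $S_i^-$ is defined in the same way.

\begin{prop}\label{product}
The assignment
$$k_h\mapsto k_h\otimes k_h,\qquad \phi_i^\pm(z)\mapsto\phi_i^\pm(z)\otimes\phi_i^\pm(z),\qquad x_i^\pm(z)\mapsto S_i^\pm(z)+T_i^\pm(z)$$
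makes $V\otimes V'$ an object $V\odot V'$ of $\Oc$, with spectrum in $\Gamma\cup\Gamma'$. For three modules with spectra in pairwise disjoint such sets, $(V\odot V')\odot V''=V\odot(V'\odot V'')$.
\end{prop}

\begin{proof}
Fix $i,j$, write $b=B_{i,j}$, and test the relations on one space $V_\mu\otimes V'_{\mu'}$. Only finitely many weight spaces are involved. Choose a $\Gamma$-polynomial $P$ which kills the $x^\pm$ and clears the denominators of the $\phi$ on those of $V$, and a $\Gamma'$-polynomial $Q$ which does the same for $V'$. Then $P$ kills the $S^\pm$ and $Q$ kills the $T^\pm$, which proves the claim on the spectrum.

By Lemma \ref{bezout}, an identity whose terms all contain a factor $T(z)$ may be multiplied by $P(z)$ without loss. One whose terms all contain a factor $S(z)$ may be multiplied by $Q(z)$. This replaces each rational function $\phi$ by a polynomial which satisfies \eqref{R2} and commutes with the Cartan currents. So we may apply \eqref{R2} to the rational functions $\phi$ in what follows.

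Relations \eqref{R1} and \eqref{R2} hold for $S_j^\pm$ and $T_j^\pm$ separately, since one tensor factor is $x_j^\pm$ and the other commutes with the Cartan currents.

Relation \eqref{R3} holds separately for each of the pairs $(S_i,S_j)$, $(T_i,T_j)$, $(S_i,T_j)$, $(T_i,S_j)$. For the first two it is \eqref{R3} on $V$ or $V'$. For the last two it is \eqref{R2}, because the relation is unchanged by the exchange of $(i,z)$ and $(j,w)$.

For \eqref{R4} there are four commutators. Clearly $[S_i^+(z),T_j^-(w)]=0$. Next consider
$$F=[T_i^+(z),S_j^-(w)]=\phi_i(z)x_j^-(w)\otimes x_i^+(z)\phi_j(w)-x_j^-(w)\phi_i(z)\otimes\phi_j(w)x_i^+(z).$$
After multiplication by $w-q^{-b}z$, relation \eqref{R2} turns both terms into
$$(q^{-b}w-z)\,x_j^-(w)\phi_i(z)\otimes x_i^+(z)\phi_j(w).$$
So $w-q^{-b}z$ kills $F$, and $P(q^{-b}z)F=P(w)F=0$. Also $Q(z)F=0$. As $P(q^{-b}z)$ is a $\Gamma$-polynomial, $F=0$.

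The remaining two commutators add up to $\delta_{i,j}\delta(z/w)G(z)/(q_i-q_i^{-1})$, where
$$G=(\phi_i^+-\phi_i^-)\otimes\phi_i+\phi_i\otimes(\phi_i^+-\phi_i^-).$$
We must show that $G=\phi_i^+\otimes\phi_i^+-\phi_i^-\otimes\phi_i^-$. Multiplied by $P$, both sides become $P\phi_i\otimes(\phi_i^+-\phi_i^-)$. Multiplied by $Q$, both become $(\phi_i^+-\phi_i^-)\otimes Q\phi_i$. Since $P$ and $Q$ are coprime, the two sides are equal.

The conditions on weights hold by Section \ref{integ}, and \eqref{R5} follows by Lemma \ref{serre}. So $V\odot V'\in\Oc$.

Finally, the rational function $\phi_i$ of $V\odot V'$ is $\phi_i\otimes\phi_i$. Hence in both bracketings of a triple product the Cartan currents agree, and $x_i^+$ and $x_i^-$ act respectively by
\begin{gather*}
x_i^+\otimes1\otimes1+\phi_i\otimes x_i^+\otimes1+\phi_i\otimes\phi_i\otimes x_i^+,\\
x_i^-\otimes\phi_i\otimes\phi_i+1\otimes x_i^-\otimes\phi_i+1\otimes1\otimes x_i^-.\qedhere
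\end{gather*}
\end{proof}

The formulas also show that a tensor product of morphisms is a morphism, and that
\begin{equation}\label{formal}
(V\odot V')^t=V^t\odot (V')^t,\qquad \one\odot V=V=V\odot\one .
\end{equation}

\subsection{End of the proof of Theorem \ref{main}}
We have the disjoint union $\Gamma_{r+r'}=\Gamma_r\sqcup u^r\Gamma_{r'}$. So we can define
$$V\otimes_fV'=V\odot(V')^{u^r}.$$
By Proposition \ref{product} this is a module over $\CC(u)$ which satisfies (b) for $r+r'$. It satisfies (a) with the subspace $W\otimes W'$. It satisfies (c) because tensor products of triangular matrices are triangular.

For $V''\in\Mod^{r''}$, Proposition \ref{product} and \eqref{formal} give
$$(V\otimes_fV')\otimes_fV''=V\odot(V')^{u^r}\odot(V'')^{u^{r+r'}}=V\otimes_f(V'\otimes_fV''),$$
and $\one\otimes_fV=V=V\otimes_f\one$. The pentagon and triangle axioms are those of vector spaces.

It remains to identify this action with \eqref{delta}. The case $r=0$ is trivial, so let $r\geq1$. The infinite sums are
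$$\sum_{s\geq0}\phi^-_{i,-s}\otimes x^+_{i,n+s},\qquad \sum_{s\geq0}x^-_{i,n-s}\otimes\phi^+_{i,s},$$
acting on $V\otimes(V')^{u^r}$. On a weight space, the series $x_i^\pm$ and $\phi_i^+-\phi_i^-$ have spectrum in $\Gamma_r$ for $V$, and in $u^r\Gamma_{r'}$ for $(V')^{u^r}$. So the left factors are $O(u^{-(r-1)s})$, the right factors are $O(u^{rs})$, and the sums converge over $\CC((u))$.

With $P,Q$ as above, the limit $\tilde T=\phi_i^-\otimes x_i^+$ satisfies $Q\tilde T=0$ and $P\tilde T=P\phi_i\otimes x_i^+$. By Lemma \ref{bezout}, $\tilde T=T_i^+$. In the same way the second sum gives $S_i^-$. \qed

\subsection{Example}\label{example}
In type $sl_2$, let $L$ be the constant module with basis $v_0,v_1$ on which $x^+(z)v_1=\delta(z)v_0$, $x^-(z)v_0=\delta(z)v_1$ and
$$\phi(z)v_0=\frac{q-q^{-1}z}{1-z}\,v_0,\qquad \phi(z)v_1=\frac{q^{-1}-qz}{1-z}\,v_1.$$
Let $t=cu$ with $c\in\CC^*$. Reduction modulo $1-tz$ is evaluation at $z=t^{-1}$, so on $L\odot L^t$,
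$$x^+(z)(v_0\otimes v_1)=\frac{qt-q^{-1}}{t-1}\,\delta(tz)\,v_0\otimes v_0 .$$
For $t=q^2u$ this is the coefficient found in \cite[Section 4.1.3]{H2}.

\section{Applications: cyclicity and finite length}\label{appl}

\subsection{Statement of the results}
An \emph{$l$-highest weight vector} is a nonzero weight vector $v$ which is killed by all the $x^+_{i,n}$ and satisfies $\phi_i(z)v=\Psi_i(z)v$, with $\Psi_i\in K(z)$. If $v$ generates $V$, the relations show that $V$ is spanned by the monomials in the $x^-_{i,n}$ applied to $v$. If moreover $V$ is simple, the vectors killed by all the $x^+_{i,n}$ are the multiples of $v$.

We keep the notation of Section \ref{disj}.

\begin{thm}\label{cyclic}
Suppose that $V$ and $V'$ are generated by $l$-highest weight vectors $v$ and $v'$. Then $V\odot V'$ is generated by the $l$-highest weight vector $v\otimes v'$. If $V$ and $V'$ are also simple, so is $V\odot V'$.
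\end{thm}

\begin{cor}\label{length}
Let $V\in\Mod^r$ and $V'\in\Mod^{r'}$.

(1) If both are generated by $l$-highest weight vectors, so is $V\otimes_fV'$.

(2) If they have finite lengths $\ell$ and $\ell'$, then $V\otimes_fV'$ has length $\ell\ell'$.
\end{cor}

\begin{proof}
Part (1) is immediate. For (2), subquotients inherit (b) and (c), and they inherit (a) because $\CC[u^{\pm1}]$ is a principal ideal domain. By (c), a simple object has an $l$-highest weight vector in a maximal weight space. So a product of simple objects is simple. As $\otimes_f$ is exact in each variable, the result follows.
\end{proof}

Part (1) contains \cite[Theorem 6.2]{H2}, which treats constant modules. Part (2) contains \cite[Theorem 5.27]{H2}, where it is assumed that $C_{i,j}<-1$ implies $r_i=-C_{j,i}=1$. It makes no assertion about lengths after specialization at $u=1$.

\subsection{Proof of Theorem \ref{cyclic}}
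We need two lemmas. A statement analogous to the first, for restrictions to coideal subalgebras, is proved in \cite{ALPV}.

\begin{lem}\label{separate}
A submodule of $V\odot V'$ is stable under the coefficients of $S_i^\pm$ and of $T_i^\pm$.
\end{lem}

\begin{proof}
On a weight space choose $P,Q$ as before, with $AP+A'Q=1$. Then $S_i^\pm=A'Q\,(S_i^\pm+T_i^\pm)$ and $T_i^\pm=AP\,(S_i^\pm+T_i^\pm)$.
\end{proof}

The second also follows from the description of $\Psi_i$ by Drinfeld polynomials. We give a direct proof.

\begin{lem}\label{nozero}
Let $v\in V$ be an $l$-highest weight vector. If $a\in K^*$ is not in $\Gamma$, then $\Psi_i(a^{-1})$ is finite and nonzero.
\end{lem}

\begin{proof}
We work on the $\alpha_i$-string of $v$. By Lemma \ref{rat} the operator $\kappa=\phi_i(a^{-1})$ is defined. Put $f=x^-_{i,0}$, and let $e_a$ be the constant coefficient of $(1-az)^{-1}x_i^+(z)$, defined by Lemma \ref{bezout}.

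The rational function $R=(\phi_i(z)-\kappa)/(1-az)$ has a $\Gamma$-polynomial as denominator. So the difference of its expansions at $0$ and $\infty$ is $(1-az)^{-1}(\phi_i^+-\phi_i^-)$, and \eqref{R4} gives
$$(q_i-q_i^{-1})[e_a,f]=R(0)-R(\infty)=k_i-\kappa .$$
If $\kappa y=0$, then \eqref{R2} at $z=a^{-1}$ gives $(1-q_i^2aw)\,\kappa\, x_i^-(w)y=0$. Since $q_i^2a\notin\Gamma$, it follows that $\kappa fy=0$.

Suppose that $\kappa v=0$. Then $\kappa f^nv=0$ for all $n$. Writing $k_iv=q_i^dv$, we obtain
$$(q_i-q_i^{-1})\,e_af^nv=q_i^d\big(1+q_i^{-2}+\dots+q_i^{-2(n-1)}\big)f^{n-1}v .$$
Hence $f^nv\neq0$ for all $n$, which is impossible in a finite dimensional string.
\end{proof}

\noindent{\it End of the proof of Theorem \ref{cyclic}.}
Let $\Psi_i$ and $\Psi_i'$ be the eigenvalues on $v$ and $v'$. By Lemma \ref{nozero}, $\Psi_i'$ is invertible modulo every $\Gamma$-polynomial, and $\Psi_i$ is invertible modulo every $\Gamma'$-polynomial. For weight vectors $y\in V$ and $y'\in V'$ we have
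$$S_i^-(z)(y\otimes v')=\Psi_i'(z)\,x_i^-(z)y\otimes v',\qquad
T_i^+(z)(v\otimes y')=v\otimes\Psi_i(z)\,x_i^+(z)y'.$$
So by Lemma \ref{separate}, a submodule $M$ which contains $y\otimes v'$ contains all the $x^-_{i,n}y\otimes v'$. One which contains $v\otimes y'$ contains all the $v\otimes x^+_{i,n}y'$.

The vector $v\otimes v'$ is clearly of $l$-highest weight. If $M$ contains it, then $M$ contains $V\otimes v'$. Applying the operators $1\otimes x^-_{i,n}$, we get $M=V\otimes V'$.

Now let $V,V'$ be simple and $M\neq0$. Applying the operators $x^+_{i,n}\otimes1$ for as long as possible, we find a nonzero weight vector $v\otimes y'$ in $M$. Raising $y'$ for as long as possible, we find that $v\otimes v'\in M$. So $M=V\otimes V'$. \qed

\section{Complements: the definition of $\Mod$}\label{compl}

Condition iv) of \cite[Definition 3.6]{H2} asks that, on each weight space and for each $n$, the operators $x^\pm_{i,n\pm m}$ ($m\geq0$) be finite sums of terms $(cu^k)^mm^bE$ with $k\geq0$. The same condition is used for every summand $\Mod^r$, $r\geq1$.

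No single category which contains the constant modules can serve for all these summands. Take $L$ as in Section \ref{example}. Placing $\one$ in the first summand, we get $\one\otimes_fL=L^u$, so the category contains $L^u$. Placing $L^u$ in the first summand, we get on $L^u\otimes L$
$$\Delta_u(x_0^+)(v_0\otimes v_1)=\Big(q^{-1}-(q-q^{-1})\sum_{s\geq1}1\Big)\,v_0\otimes v_0 .$$
This diverges. It corresponds to the pole at $t=1$ in Section \ref{example}, so rational continuation does not help.

The next proposition shows that Definition \ref{defmod} loses nothing.

\begin{prop}\label{optimal}
(1) The category of \cite[Definition 3.6]{H2}, as printed, is $\Mod^1$. In particular it is contained in $\Mod^r$ for every $r\geq1$.

(2) Let $r\geq1$, and let $V\in\Oc$ have spectrum in $\CC^*u^\ZZ$. Suppose that for every constant module $L$, the sums \eqref{delta} converge on $V\otimes L$ for $t=u^r$ and on $L\otimes V$ for $t=u$. Then $V$ has spectrum in $\Gamma_r$.
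\end{prop}

\begin{proof}
Put $D_i=\phi_i^+-\phi_i^-$. If a polynomial $P$ kills $D_i$ on an $\alpha_i$-string, then the coefficients of $P(z)x_i^\pm(z)$ commute there with $x^\mp_{i,0}$, by \eqref{R4}. They vanish by Lemma \ref{sl2}. So to bound the spectrum of a module, it suffices to bound those of the $D_i$.

(1) Condition iv) gives linear recurrences on half-lines, and these extend to $\ZZ$ by shifting (Section \ref{integ}). Thus $x_i^+$ has spectrum in $\CC^*u^{\NN}$ and $x_i^-$ has spectrum in $\CC^*u^{-\NN}$. The series $D_i$ is proportional both to $[x_i^+(z),x^-_{i,0}]$ and to $[x^+_{i,0},x_i^-(z)]$, so its spectrum lies in the intersection $\Gamma_1$. Conversely, objects of $\Mod^1$ satisfy iv) with $k=0$.

(2) Let $L$ be a constant module of highest weight $\lambda$ with $\lambda(\alpha_i^\vee)=1$; such a module exists by \cite[Theorem 4.9]{H1}. On suitable weight spaces of $L$ the operators $x^\pm_{i,0}$ are nonzero. By shifting, so are all the $x^\pm_{i,n}$, and their entries are constant.

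Convergence therefore forces $u^{rs}D_{i,-s}\to0$ and $u^sD_{i,s}\to0$ as $s\to+\infty$, on each weight space of $V$. Both properties pass to polynomial multiples of $D_i$. If $1-az$ divides the minimal polynomial killing $D_i$, one such multiple is $\delta(az)E$ with $E\neq0$. Hence $(u^r/a)^s\to0$ and $(ua)^s\to0$, which means that $a\in\Gamma_r$.
\end{proof}

\end{document}
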